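\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib,geometry,amsmath,amssymb,amsthm,enumitem,setspace}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]

\title{A Model of Costly Justification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
A decision maker can defend a choice by pointing to a preference that would have made it, but some preferences are more embarrassing to own than others. She weighs what she gets against how it makes her look. \citet{ridout2020} axiomatized the limiting case in which appearances come first, and left the tradeoff open. We characterize the tradeoff model on an arbitrary domain. For choice functions its entire content is one axiom: when an item at least as good as the current choice is added, either the new item is chosen or nothing changes. Additive and nonadditive tradeoffs turn out to be observationally equivalent. We also characterize the expected-utility case, by continuity and an axiom on pairs of menus. There, if the decision maker ever pays for a justification, her choices alone identify her true preference and the image cost of every choice she makes.
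\end{abstract}

\section{Introduction}

People like to appear virtuous, but there is a limit to what they will pay for it. Someone who would rather keep her money may imitate a generous person while imitation is cheap. As it becomes expensive, she looks for a less admirable type to imitate, and eventually she does as she pleases. Her choices reflect a stable preference and a stable view of what is embarrassing. They look erratic because the price of each pretense depends on the menu.

Fundraising supplies an example. A donor who is asked for a small gift agrees. When a large gift is also suggested, she gives nothing. The small gift used to be what a generous person would choose. Now it is not, and the gift that would make her look generous costs too much.

In the justification model of \citet{ridout2020}, every preference is either acceptable or forbidden. The decision maker (DM) picks her favorite among the items that some acceptable preference ranks first. Ridout closes by observing that this model cannot express the donor's reasoning. She poses the problem of allowing such tradeoffs, and doubts that they admit a result as simple and general as her main theorem. This paper solves that problem. Each justification now has a cost, and the DM maximizes true utility net of the cost of the justification she uses.

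Our results are of two kinds. The first kind characterizes the model when the true preference is known. Theorem \ref{thm:main} uses exactly Ridout's primitives: an arbitrary set of items, an arbitrary preference over it, and a choice correspondence on its finite subsets. One axiom, Independence of Better Alternatives, is necessary and sufficient. It says that an item the DM likes at least as much as her current choice cannot push her toward something she had rejected. The axiom is necessary however the DM trades outcomes against justifications, and it is sufficient for an additive representation. Proposition \ref{prop:incomplete} gives the corresponding test for incomplete data.

Theorem \ref{thm:EU} treats the case in which the true preference and the justifications have expected-utility (EU) form. Its key axiom says that the DM could not gain by exchanging the justifications behind two of her choices. The main obstacle is that a choice from a finite menu does not reveal its justification. The axiom may therefore be met by a different justification in each comparison, and the proof has to produce one that works against all menus at once.

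The second kind of result concerns identification. Theorem \ref{thm:cost} measures the cost of justification in the EU case by varying the stakes. Theorem \ref{thm:u} removes the assumption that the true preference is known. Either the DM never pays for a justification, and so behaves as in Ridout's model, or her choices determine her true preference uniquely. Thus what she wants can be separated from how she wants to look, without an anonymous treatment and without asking her to rank menus. Corollary \ref{cor:unknown} describes exactly what can be learned about the true preference on an abstract domain.

Section \ref{sec:theory} discusses earlier work. Two lines of research are closest. \citet{cfs2013warm} and \citet{dillenberger2012} allow tradeoffs against a single norm. \citet{nehring2006} and \citet{mihm2018} study agents who manage their own preferences at a cost. Our functional forms are close to theirs, but their characterizations concern rankings of menus. Ours use choices from menus, which is what experiments on excuses typically record.

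\section{Empirical Evidence}
\label{sec:evidence}

Three findings motivate the model. The first is that people exploit disagreement about what virtue requires. The subjects of \citet{snyder1979} avoided a disabled stranger when the avoidance could pass for a taste in films. Those of \citet{exley2016} adopted whichever attitude to risk excused them from donating. Ridout's model explains such behavior, and it is the special case of ours in which all available justifications are free.

The second is that a demanding option can backfire. The fundraising story above is Ridout's stylization of \citet{berger1997}. Let giving nothing, a small gift and a large gift have true utilities $0$, $-1$ and $-5$. Suppose that the generous ranking, on which larger gifts are better, is free, and that owning up to the true ranking costs $2$. Without the large gift, generosity yields $-1$ and candor yields $-2$, so the DM gives. With it, generosity yields $-5$, so she does not. A fixed set of acceptable preferences cannot produce this pattern from these tastes: if refusing is acceptable in the larger menu, it is acceptable in the smaller one.

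The third is that stakes matter. In \citet{feddersen2009}, subjects were more likely to vote for an ethical alternative, against their own interest, when their vote was less likely to count. The Independence axiom of Ridout's EU model rules this out. Here it is expected, since lowering the chance that a choice is implemented shrinks its material consequences without changing what it says about the chooser. Section \ref{sec:EU} turns this effect into a measuring device.

\section{General model}
\label{sec:general}

\subsection{Setup and notation}

Let $\mathcal A$ be any nonempty set of items. A \emph{menu} is a nonempty finite subset of $\mathcal A$. The primitives are a complete and transitive true preference $\succsim$ on $\mathcal A$ and a choice correspondence $c$, with $\emptyset\ne c(A)\subseteq A$ for every menu $A$. A \emph{justification} is a total order $\pi$ on $\mathcal A$, and $\pi(A)$ denotes the item of $A$ that it ranks first.

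We start with a very permissive notion of a tradeoff. The DM cares about both her item and her justification. All we require is that, for a fixed justification, she ranks items by her true preference.

\begin{definition}[Tradeoff representation]
\label{def:tradeoff}
A tradeoff representation of $(\succsim,c)$ consists of a set $\mathcal M$ of justifications and a complete, transitive relation $\trianglerighteq$ on $\mathcal A\times\mathcal M$ such that $(a,\pi)\trianglerighteq(b,\pi)$ if and only if $a\succsim b$, and
\[
c(A)=\{\pi(A):\pi\in\mathcal M\text{ and }(\pi(A),\pi)\trianglerighteq(\pi'(A),\pi')\text{ for all }\pi'\in\mathcal M\}.
\]
\end{definition}

Applications call for an additive form. On an arbitrary domain, $\succsim$ need not have a real-valued utility. We therefore let utilities and costs lie in a totally ordered abelian group, such as $\mathbb R$ or a lexicographically ordered space of vectors.

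\begin{definition}[Costly justification representation]
\label{def:costly}
A costly justification representation of $(\succsim,c)$ consists of a set $\mathcal M$ of justifications, a totally ordered abelian group $\Gamma$, a utility $u:\mathcal A\to\Gamma$ representing $\succsim$, and a cost $\kappa:\mathcal M\to\Gamma$ with minimum $0$, such that
\[
c(A)=\Big\{\pi(A):\pi\in\argmax_{\pi'\in\mathcal M}\big[u(\pi'(A))-\kappa(\pi')\big]\Big\}.
\]
\end{definition}

The DM is judged as the least embarrassing person who would have chosen as she did. Ridout's general model is the case $\kappa\equiv0$.

\subsection{Axioms}

Suppose that the DM chooses $a$, and that we add an item $b$ which she likes at least as much. Her old justification now selects $a$ or $b$, so the addition cannot hurt her. Meanwhile, no old item has become easier to justify. An old item that was not worth choosing before is therefore not worth choosing now.

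\begin{axiom}[Independence of Better Alternatives (IBA)]
Let $a\in c(A)$, $b\notin A$ and $b\succsim a$. Unless $c(A\cup\{b\})=\{b\}$, both of the following hold:
\begin{enumerate}
\item $c(A\cup\{b\})\subseteq c(A)\cup\{b\}$.
\item Either $a\in c(A\cup\{b\})$, or $b\in c(A\cup\{b\})$ and $b\sim a$.
\end{enumerate}
\end{axiom}

The second part only deals with ties. For a choice function, the whole axiom reads
\begin{equation}
\label{eq:IBA}
b\succsim c(A)\quad\Longrightarrow\quad c(A\cup\{b\})\in\{c(A),b\}.
\end{equation}
IBA places no restriction on the effect of a worse item. The large donation is such an item. It disturbs choice because it is unattractive and the DM's old justification would oblige her to take it.

\begin{theorem}
\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $(\succsim,c)$ satisfies IBA.
\item $(\succsim,c)$ has a costly justification representation.
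\item $(\succsim,c)$ has a tradeoff representation.
\end{enumerate}
Moreover, let $u$ be any real-valued utility for $\succsim$ whose distinct values are at least some $\delta>0$ apart. Then the representation in (2) can be chosen to use this $u$ and real costs.
\end{theorem}

The last statement covers every utility on a finite domain. It shows that additivity has no testable implications there, even if the analyst fixes the cardinal utility in advance. Cardinal measurement needs the additional structure of Section \ref{sec:EU}.

The proof has to assign values to menus, although no ranking of menus is observed. We list a menu's items from worst to best and stop upon reaching the indifference class of a chosen item. IBA guarantees that ranking these lists in dictionary order is compatible with behavior. For each choice we then build a justification that is of as little use as possible elsewhere, because it puts first all the inferior items that happened to be absent. We set its cost so that it delivers exactly the value of its own menu.

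\subsection{Incomplete data}

Data that violate no axiom may still be inconsistent with a model when some menus are unobserved \citep{declippel2021}. Here the exact test remains simple. Suppose that one choice $c(A)$ is recorded for each menu in a collection $\mathcal D$. For $A,B\in\mathcal D$, write $A\to B$ if $c(A)\in B$ and every item of $B\setminus A$ is better than $c(A)$. Such a move cannot hurt the DM.

\begin{proposition}
\label{prop:incomplete}
Let $\mathcal A$ be finite and let $\succsim$ have no indifferences. The data extend to a choice correspondence with a costly justification representation if and only if $c$ is constant on every cycle of $\to$.
\end{proposition}

The condition can be checked in polynomial time by computing the strongly connected components of $\to$.

\section{Expected-utility case}
\label{sec:EU}

\subsection{Setup and notation}

Now let $\mathcal A$ be a nonempty open convex subset of $\mathbb R^d$. The leading example is the set of full-support lotteries over $d+1$ prizes. Another is $\mathbb R^d$ itself, with items read as payments to $d$ people and justifications as welfare weights. We identify nontrivial EU preferences with points of the unit sphere $S$, and we assume that $\succsim$ is represented by $a\mapsto u\cdot a$ for some $u\in S$. The justifications for choosing $a$ from $A$ form the set
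\[
N(a,A):=\{m\in S:m\cdot a\ge m\cdot b\text{ for all }b\in A\}.
\]

\begin{definition}[EU representation]
\label{def:EU}
The pair $(u,\kappa)$ is an EU representation of $c$ if $\kappa:S\to[0,\infty]$ is lower semicontinuous with minimum $0$ and, for every menu $A$,
\[
c(A)\subseteq\argmax_{a\in A}\big[u\cdot a-k(a,A)\big],\qquad\text{where }k(a,A):=\min_{m\in N(a,A)}\kappa(m)
\]
and the minimum of the empty set is $\infty$.
\end{definition}

No convexity or smoothness is imposed on $\kappa$. Ridout's EU model corresponds to costs that take only the values $0$ and $\infty$. Unlike in Section \ref{sec:general}, the DM may break ties as she likes. Ties are exceptional: if $A$ contains no indifferent items, the maximizer is unique at all but finitely many of the stakes introduced below.

Finally, let
\[
f_A(m):=\max\{u\cdot a:a\in A,\ m\in N(a,A)\}
\]
be the highest true utility that the justification $m$ allows in $A$.

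\subsection{Axioms}

Suppose the DM uses $m$ in menu $A$ and $m'$ in menu $B$. If she exchanged the two, her total cost would stay the same. The exchange therefore cannot raise her total true utility.

\begin{axiom}[No Improving Swap (NIS)]
If $a\in c(A)$ and $b\in c(B)$, there are $m\in N(a,A)$ and $m'\in N(b,B)$ such that
\[
\tfrac12a+\tfrac12b\succsim\tfrac12a'+\tfrac12b'
\]
whenever $a'$ maximizes $m'$ on $A$ and $b'$ maximizes $m$ on $B$.
\end{axiom}

Equivalently, $u\cdot a+u\cdot b\ge f_A(m')+f_B(m)$. The axiom makes no reference to costs, and the sets $N(a,A)$ can be read off the menus.

For the second axiom, fix a default $o\in\mathcal A$. Offering $A$ at \emph{stake} $s\in(0,1]$ means offering $sA+(1-s)o$. For lotteries, this amounts to implementing the choice with probability $s$. Let $x_A(s)\in A$ be an item selected at stake $s$. NIS gives
\[
(s-s')\big(u\cdot x_A(s)-u\cdot x_A(s')\big)\ge0,
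\]
so the DM becomes more self-serving as the stakes rise. Since $A$ is finite, it follows that the \emph{revealed value}
\begin{equation}
\label{eq:V}
V(A):=\int_0^1u\cdot x_A(s)\,ds
\end{equation}
does not depend on which selected items we use. It is the true utility of the DM's average choice across stakes.

\begin{axiom}[Continuity]
If the menus $A_n$ converge item by item to the menu $A$, then $V(A)\ge\limsup_nV(A_n)$.
\end{axiom}

The axiom is one-sided because an item can become justifiable in the limit, when a justification becomes indifferent between it and a rival.

\begin{theorem}
\label{thm:EU}
$(\succsim,c)$ satisfies NIS and Continuity if and only if $c$ has an EU representation $(u,\kappa)$. In that case, one can take $\kappa$ to be
\begin{equation}
\label{eq:kstar}
\kappa^*(m):=\sup_{B}\big[f_B(m)-V(B)\big],
\end{equation}
where the supremum is over all menus.
\end{theorem}

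The proof has two steps. On the mixtures of finitely many menus, NIS is the weak monotonicity condition of mechanism design, and a theorem of \citet{saks2005} supplies prices for the justifications used there. The harder step is to find, for each actual choice, one justification that is not too attractive in any other menu. We locate it by exaggerating the faults of the inferior items the DM rejected, and then pass to a limit.

\subsection{Adding dominance}

The analyst may want to admit only the justifications in a set $S_0$, such as those that weakly respect dominance. In that example, the vector $v$ below can be any shift of probability to a dominated prize that the DM strictly dislikes.

\begin{proposition}
\label{prop:dominance}
Let $S_0\subseteq S$ be nonempty and closed. Suppose there is a vector $v$ with $u\cdot v<0$ and $m\cdot v\le0$ for all $m\in S_0$. Then $c$ has an EU representation $(u,\kappa)$ with $\kappa=\infty$ outside $S_0$ if and only if NIS holds with $m,m'\in S_0$ and Continuity holds.
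\end{proposition}

\subsection{Uniqueness and comparative statics}

Say that $m'$ is \emph{more self-serving} than $m$, written $m'\sqsupseteq m$, if $m'=\alpha m+\beta u$ for some $\alpha,\beta\ge0$, or if $m=-u$. This order comes from the literature on temptation \citep{dekel2012,ahn2019}. Call $\kappa$ \emph{monotone} if $m'\sqsupseteq m$ implies $\kappa(m')\ge\kappa(m)$. A justification is never used if a more self-serving one is cheaper, so its exact cost cannot be learned. With unbounded stakes, this is the only obstacle to identification.

\begin{theorem}
\label{thm:cost}
Let $(u,\kappa)$ be an EU representation of $c$.
\begin{enumerate}
\item The cost of every choice is identified: $k(a,A)=u\cdot a-V(A)$ whenever $a\in c(A)$.
\item $\kappa^*$ is monotone, and $\kappa^*\le\kappa$.
\item If $\mathcal A=\mathbb R^d$, then $\kappa^*(m)=\min\{\kappa(m'):m'\sqsupseteq m\}$. In particular, $\kappa^*$ is the only monotone cost that represents $c$ together with $u$.
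\end{enumerate}
\end{theorem}

Part 1 needs data on only one menu, offered at different stakes. The embarrassment of a choice equals the amount by which it is more self-serving than the DM's average choice at lower stakes. The same data can be used to compare two people, or one person before two audiences.

\begin{corollary}
\label{cor:compare}
Suppose $c_1$ and $c_2$ have EU representations with the same $u$. Then $\kappa_1^*\ge\kappa_2^*$ if and only if $V_1\le V_2$.
\end{corollary}

\section{Can the true preference be inferred?}
\label{sec:unobserved}

From now on, only $c$ is observed.

\subsection{Expected-utility case}

The cost function is an almost arbitrary function on the sphere, so one might expect it to absorb any change in $u$. It cannot.

\begin{theorem}
\label{thm:u}
Let $(u,\kappa)$ be an EU representation of $c$.
\begin{enumerate}
\item If $k(a,A)>0$ for some menu $A$ and some $a\in c(A)$, then every EU representation $(u',\kappa')$ of $c$ has $u'=u$.
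\item Otherwise, every choice maximizes $u$ among the items justified by some $m$ with $\kappa(m)=0$.
\end{enumerate}
\end{theorem}

Case 2 is Ridout's model, without her convexity and dominance requirements. In case 1, Theorem \ref{thm:cost} applies with no prior knowledge of $u$. If $\mathcal A=\mathbb R^d$, choice then determines both the true preference and the monotone cost function.

The idea is to bring the DM to the point where she is about to abandon one justification for a more expensive one. We then adjust the menu so as to move the two competing items without changing how either can be justified. Their costs stay fixed, so the adjustments that keep her indifferent trace out an indifference curve of $u$.

\subsection{General case}

Return to an arbitrary domain, and let $c$ be a choice function. By \eqref{eq:IBA}, an item that changes the choice without being chosen must be worse than the item it dislodges.

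\begin{definition}[Revealed preference]
Write $a\mathrel{P}b$ if there is a menu $A$ with $c(A)=a$ and $c(A\cup\{b\})\notin\{a,b\}$.
\end{definition}

\begin{corollary}
\label{cor:unknown}
Let $c$ be a choice function. Then $(\succsim,c)$ has a costly justification representation if and only if $a\mathrel{P}b$ implies $a\succ b$. Such a preference exists if and only if $P$ is acyclic.
\end{corollary}

Three items are enough to reject the model. If $a$ is chosen from $\{a,b,d\}$ but loses to each of $b$ and $d$ in a pair, then $b\mathrel{P}d$ and $d\mathrel{P}b$.

\begin{example}
\label{ex:film}
Consider Ridout's version of \citet{snyder1979}. Let $a_1$ and $a_2$ denote watching films 1 and 2 alone, and let $b_1$ denote watching film 1 with the stranger. A subject picks $a_1$ from $\{a_1,a_2\}$, but switches to $a_2$ when $b_1$ is added. Then $a_1\mathrel{P}b_1$: she would rather avoid the stranger, even if she picks $b_1$ from $\{a_1,b_1\}$. Ridout reaches this conclusion when image has absolute priority. By Theorem \ref{thm:main}, it holds under every tradeoff representation.
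\end{example}

\section{Existing Models}
\label{sec:theory}

The idea that justifications are preferences comes from \citet{ridout2020}. \citet{ridout2021} extends her model to between-subject data and information choice, keeping the division into acceptable and unacceptable preferences. When the true preference is indifferent among all items, both her general model and ours reduce to that of \citet{aizerman1981}, whose argument we use to handle ties.

In the warm-glow model of \citet{cfs2013warm}, the DM receives a fixed reward for doing what she aspires to do. In \citet{dillenberger2012}, she feels shame for falling short of a norm. With a norm given by a function $\varphi$, models of this kind have the DM maximize $u(a)-g(a,\max_A\varphi)$, where $g$ is nondecreasing in its second argument and $g(a,\varphi(a))=0$. Every such rule satisfies IBA. If the new item $b$ does not raise $\max_A\varphi$, the old payoffs are unchanged. If it does, they weakly fall, while $b$ earns $u(b)$, which is at least the old maximum. All these rules therefore have costly justification representations.

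\citet{nehring2006} models self-control through second-order preferences over outcomes and the orderings that select them, and Definition \ref{def:tradeoff} is a model of that type. \citet{mihm2018} let an agent exert costly effort to regulate the moods that drive her choices, and Definition \ref{def:EU} is a deterministic relative of their model. As noted in the introduction, both characterize preferences over menus. Theorems \ref{thm:main} and \ref{thm:EU} must construct such a preference from the choices.

Several tools in Section \ref{sec:EU} are borrowed. Recovering a value function by integrating choices as in \eqref{eq:V} is familiar from work on information and attention \citep{lu2016,caplin2020}. Formula \eqref{eq:kstar} is a conjugate of the kind used by \citet{mmr2006}. NIS resembles the two-cycle case of the condition in \citet{rochet1987}, except that the allocation, here the justification, is unobserved.

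Finally, other models learn different things from the reversal in Example \ref{ex:film}. Under rationalization \citep{cfs2013rat}, it shows that $a_1\succ a_2$. Under limited attention \citep{mno2012}, it shows that $a_2\succ b_1$. Here it reveals the remaining comparison, $a_1\succ b_1$, which is the one the subject is trying to conceal.

\section{Further Work}

Our DM faces a charitable audience, which attributes to her the best motive consistent with her choice. In signaling models such as \citet{benabou2006}, the audience averages over motives and its beliefs are determined in equilibrium. Adding an item can then make an old choice look better, so the argument for IBA fails. It would be useful to know what replaces it.

Two narrower questions also remain. We have incorporated dominance only in the EU case. The justifications built for Theorem \ref{thm:main} need not respect a given dominance relation, so the general case calls for a different construction. Also, the proof of Theorem \ref{thm:EU} perturbs menus outward, and so does not cover lotteries on the boundary of the simplex.

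\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

That (2) implies (3) is immediate. To see that (3) implies (1), let $a\in c(A)$ be chosen with justification $\pi$, and let $B=A\cup\{b\}$, where $b\notin A$ and $b\succsim a$. Then $\pi(B)\in\{a,b\}$. Suppose some $x\in A$ is chosen from $B$, with justification $\pi'$. Then $\pi'(A)=x$, and
\[
(x,\pi')\trianglerighteq(\pi(B),\pi)\trianglerighteq(a,\pi)\trianglerighteq(x,\pi').
\]
All three pairs are therefore indifferent. Hence $x\in c(A)$, $\pi(B)\in c(B)$ and $\pi(B)\sim a$. This is IBA.

For the rest of the proof, assume IBA. We first show that several items can be added at once.

\begin{lemma}
\label{lem:many}
Let $A\subseteq B$ be menus, let $a\in c(A)$, and suppose that $b\succsim a$ for all $b\in B\setminus A$.
\begin{enumerate}
\item $c(B)\cap A\subseteq c(A)$.
\item If $c(B)\cap A\neq\emptyset$, then $c(B)$ contains $a$ or an item of $B\setminus A$ indifferent to $a$.
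\end{enumerate}
\end{lemma}

\begin{proof}
List $B\setminus A$ as $b_1\precsim\dots\precsim b_n$, and let $A_i=A\cup\{b_1,\dots,b_i\}$. Set $a_0=a$. Set $a_i=a_{i-1}$ if $a_{i-1}\in c(A_i)$, and $a_i=b_i$ otherwise. By induction, $b_i\succsim a_{i-1}\in c(A_{i-1})$, so IBA applies at each step and gives $a_i\in c(A_i)$. It also gives $c(A_i)\cap A\subseteq c(A_{i-1})\cap A$, which proves (1). If $c(B)\cap A\ne\emptyset$, then $c(A_i)\ne\{b_i\}$ for every $i$. The second part of IBA then gives $a_i\sim a_{i-1}$ for every $i$, so $a_n$ is the item required in (2).
\end{proof}

The next lemma is the theorem of \citet{aizerman1981}, adapted to allow empty choices and infinite domains.

\begin{lemma}
\label{lem:AM}
Let $C$ assign a possibly empty set $C(T)\subseteq T$ to each finite subset $T$ of a set $I$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $C(T')\cap T\subseteq C(T)$ whenever $T\subseteq T'$, and
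\item $C(T\cup\{b\})=C(T)$ whenever $b\notin C(T\cup\{b\})$.
\end{enumerate}
Let $G=\{b\in I:C(\{b\})\neq\emptyset\}$ and $a\in C(T_0)$. Then there is a total order $\sigma$ on $G$ such that $\sigma(T_0\cap G)=a$, and $\sigma(T\cap G)\in C(T)$ for every finite $T\subseteq I$ that meets $G$.
\end{lemma}

\begin{proof}
By (i), $C(T)\subseteq G$. By repeated use of (ii),
\begin{equation}
\label{eq:outcast}
C(T')\subseteq T\subseteq T'\quad\Longrightarrow\quad C(T)=C(T').
\end{equation}
Hence $C(T)=C(T\cap G)$, and this set is nonempty when $T$ meets $G$. We may therefore assume $I=G$.

If $G$ is finite, build $\sigma$ from the top down. At each step, take an element of $C(U)$, where $U$ is the set of items not yet ranked. Until $a$ has been ranked, avoid $T_0\setminus\{a\}$. This is always possible. Otherwise we would have $C(U)\subseteq T_0\setminus\{a\}$ and $T_0\subseteq U$, and \eqref{eq:outcast} would give $a\notin C(T_0)$. By (i), $\sigma(T)\in C(T)$ for all nonempty $T$.

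In general, each requirement on $\sigma$, including the order axioms, involves finitely many coordinates of $\{0,1\}^{G\times G}$. Any finitely many requirements can be met, by the finite case. Compactness completes the proof.
\end{proof}

Write $A_{\prec x}=\{y\in A:y\prec x\}$, and define $A_{\precsim x}$ similarly. Let $\ell(A)$ be a worst item of $c(A)$.

\begin{lemma}
\label{lem:local}
Fix $a\in c(A)$. Let $I$ be the indifference class of $a$, and let $R=A_{\prec a}$. Call a menu \emph{good} if no item chosen from it is strictly worse than $\ell(A)$. For finite $T\subseteq I$, let $C(T)=c(R\cup T)\cap I$ if $T\neq\emptyset$ and $R\cup T$ is good, and let $C(T)=\emptyset$ otherwise. Then $C$ satisfies (i) and (ii), and $a\in C(A\cap I)$.
\end{lemma}

\begin{proof}
For (i), let $T\subseteq T'$ and $b\in C(T')\cap T$. The items of $T'\setminus T$ are at least as good as everything in $R\cup T$, so Lemma \ref{lem:many}(1) gives $b\in c(R\cup T)$. Suppose $q\in c(R\cup T)$ and $q\prec\ell(A)$. Then $q\prec a$, so Lemma \ref{lem:many}(2) gives $q\in c(R\cup T')$. This is impossible because $R\cup T'$ is good. Thus $R\cup T$ is good and $b\in C(T)$. The same argument, with $T=A\cap I$ and the good menu $A$ in place of $R\cup T'$, gives $a\in C(A\cap I)$.

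For (ii), let $b\notin C(T\cup\{b\})$. We may assume $T\ne\emptyset$ and $b\notin T$. If $R\cup T\cup\{b\}$ is good, then $b$ is not chosen from it. Applying IBA to each item of $c(R\cup T)$ gives $c(R\cup T\cup\{b\})=c(R\cup T)$. If it is not good, some $q\prec\ell(A)$ is chosen from it, and $q\in c(R\cup T)$ by IBA. Then $C(T)$ and $C(T\cup\{b\})$ are both empty.
\end{proof}

When $A$ is a singleton, $C$ is the restriction of $c$ to the menus within $I$, and $G=I$. So each indifference class has a total order whose top item is chosen in every menu within that class. Let $\rho$ be the total order on $\mathcal A$ that uses these orders within classes and ranks \emph{worse} classes higher. Then $\rho(B)$ is a worst item of $B$. Applying Lemma \ref{lem:many}(2) to the set of worst items of $B$, we get:
\begin{equation}
\label{eq:rho}
\text{if some worst item of $B$ is chosen from $B$, then }\rho(B)\in c(B).
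\end{equation}

Now attach a word $\omega(A)$ to each menu $A$. List the indifference classes of its items from worst to best, with multiplicity, and keep the first $|A_{\prec\ell(A)}|+1$ letters. The last letter is the class of $\ell(A)$, and it appears only once. The word has one letter exactly when a worst item is chosen. Order words as in a dictionary, with worse classes earlier in the alphabet and with each word before its extensions.

\begin{lemma}
\label{lem:pi}
For each $a\in c(A)$, there is a justification $\pi_{A,a}$ that selects $a$ from $A$ and has the following property. For every menu $B$, the item $b=\pi_{A,a}(B)$ satisfies at least one of:
\begin{enumerate}[label=(\alph*)]
\item $b=\rho(B)$.
\item $b\prec a$ and $\rho(B)\in A$.
\item $b\sim a$ and $\omega(B)>\omega(A)$.
\item $b\sim a$, $\omega(B)=\omega(A)$ and $b\in c(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $I$, $R$ and $C$ from Lemma \ref{lem:local}. Take $G$ and $\sigma$ from Lemma \ref{lem:AM}, with $T_0=A\cap I$. Let $H=\{x\in\mathcal A\setminus A:x\prec a\}$. The order $\pi_{A,a}$ ranks $H$ first, ordered by $\rho$; then $G$, ordered by $\sigma$; and then everything else, ordered by $\rho$. It selects $a$ from $A$.

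If $B$ meets neither $H$ nor $G$, then (a) holds. Suppose $B$ meets $H$, so that $\rho(B)\precsim b\prec a$. Either $\rho(B)\in H$ and (a) holds, or $\rho(B)\in A$ and (b) holds.

It remains to consider a menu $B$ that meets $G$ but not $H$. Then $B_{\prec a}\subseteq R$ and $b\in C(B\cap I)$. Thus $b\sim a$, the menu $A'=R\cup(B\cap I)$ is good, and $b\in c(A')$. Suppose (c) fails, so that $\omega(B)\le\omega(A)$.

We claim that $\omega(B)$ is a prefix of $\omega(A)$. If not, the words first differ at some position $i$, where $\omega(B)$ has the worse letter. Then $B$ has $i$ items strictly worse than the $i$th letter of $\omega(A)$. These items are strictly worse than $a$, so they belong to $A$. But $A$ has at most $i-1$ such items. This proves the claim.

Let $q=\ell(B)$. By the claim, $q\precsim\ell(A)\precsim a$ and $|A_{\prec q}|=|B_{\prec q}|$. Since $B_{\prec q}\subseteq A$, we get $A_{\prec q}=B_{\prec q}$. Let $B'=B_{\precsim a}$. We apply Lemma \ref{lem:many} three times.

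First, part (1) applied to $B'\subseteq B$ gives $q\in c(B')$.

Second, $B'\subseteq A'$, every item of $A'\setminus B'=R\setminus B$ is at least as good as $q$, and $b\in c(A')\cap B'$. Hence $b\in c(B')$, and $c(A')$ contains an item indifferent to $q$. Since $A'$ is good, $q\sim\ell(A)$. The prefix $\omega(B)$ thus ends in the last letter of $\omega(A)$, so $\omega(B)=\omega(A)$.

Third, $b\in c(B')$, every item of $B\setminus B'$ is strictly better than $b$, and $q\in c(B)\cap B'$. Part (2) gives $b\in c(B)$. So (d) holds.
\end{proof}

We can now assign values. We need a utility $u:\mathcal A\to\Gamma$ and a map $\theta$ from words to $\Gamma$ with the following properties. On one-letter words, $\theta$ is zero. On the longer words, it is strictly increasing, positive, and smaller than $u(y)-u(x)$ whenever $y\succ x$.

Suppose we are given a real $u$ whose distinct values are at least $\delta$ apart. Then there are countably many words, and every countable chain embeds in $(0,\delta)$, so $\theta$ exists. In general, form a chain consisting of the longer words in dictionary order, followed by the indifference classes from worst to best. Let $\Gamma$ be the free abelian group on this chain. Call an element positive if its largest generator with a nonzero coefficient has a positive coefficient. Let $u$ and $\theta$ send items and longer words to the corresponding generators.

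Define
\[
W(B):=u(\rho(B))+\theta(\omega(B)),\qquad \kappa_{A,a}:=u(a)-W(A)\quad\text{for }a\in c(A).
\]
Then $W(B)$ depends only on $\omega(B)$, and is strictly increasing in it. Also $\kappa_{A,a}\ge0$, with equality when $a$ is a worst item of $A$. We claim that, for every menu $B$ and $b=\pi_{A,a}(B)$,
\begin{equation}
\label{eq:IC}
u(b)-\kappa_{A,a}\le W(B),\quad\text{with equality only if }b\in c(B).
\end{equation}
In case (a), $u(b)-\kappa_{A,a}\le u(\rho(B))\le W(B)$. Equality requires $\theta(\omega(B))=0$, and then \eqref{eq:rho} gives $b\in c(B)$. In case (b),
\[
u(b)-\kappa_{A,a}=u(\rho(A))+\theta(\omega(A))-[u(a)-u(b)]<u(\rho(A))\le u(\rho(B))\le W(B).
\]
In cases (c) and (d), the left side of \eqref{eq:IC} equals $W(A)$, and the claim follows.

Let $\mathcal M$ consist of the orders $\pi_{A,a}$, and set $\kappa(\pi_{A,a})=\kappa_{A,a}$. This is well defined: if $\pi_{A,a}=\pi_{B,b}$, then \eqref{eq:IC} gives $\kappa_{A,a}\ge\kappa_{B,b}$, and the reverse inequality holds by symmetry. By \eqref{eq:IC}, no justification earns more than $W(B)$ in $B$, and any that earns $W(B)$ selects an item of $c(B)$. Each $b\in c(B)$ is selected by $\pi_{B,b}$, which earns $W(B)$. This is a costly justification representation. \qed

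\subsection{Proof of Proposition \ref{prop:incomplete}}

For necessity, suppose $A\to B$. A justification that is optimal in $A$ selects either $c(A)$ or a strictly better item from $B$. So the maximal payoff in $B$ is at least that in $A$, and equality implies $c(B)=c(A)$. Along a cycle, all the maximal payoffs are equal.

For sufficiency, let $u$ be a real utility for $\succsim$, and let $\rho$ be the reverse of $\succ$. For $A\in\mathcal D$, let $\theta(A)=0$ if $c(A)=\rho(A)$. Otherwise, let $\theta(A)$ be $\varepsilon$ times the number of menus from which $A$ can be reached along $\to$, including $A$. Choose $\varepsilon>0$ so that $\varepsilon|\mathcal D|$ is smaller than every utility gap. Set $W(A)=u(\rho(A))+\theta(A)$. For $a=c(A)$, define $\pi_{A,a}$ as in Lemma \ref{lem:pi} with $G=\{a\}$, and give it cost $u(a)-W(A)$. Include $\rho$ at cost $0$.

As before, it suffices to verify \eqref{eq:IC} for $B\in\mathcal D$. Cases (a) and (b) are unchanged, and case (a) also covers $\rho$ itself. In the remaining case, $\pi_{A,a}(B)=a$ and $A\to B$, so $\rho(B)\succsim\rho(A)$. We must show that $W(B)\ge W(A)$, with equality only if $c(B)=a$. This is clear if $\rho(B)\succ\rho(A)$, or if $\rho(B)=\rho(A)=a$. Suppose that $\rho(B)=\rho(A)\neq a$. Then $c(B)\ne\rho(B)$, since otherwise $B\to A$ would close a cycle with two different choices. Hence $\theta(B)\ge\theta(A)$. Equality implies that $A$ can be reached from $B$, so $c(B)=a$. \qed

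\subsection{Proof of Theorem \ref{thm:EU}}

Translate the domain so that $o=0$. We use the notation $f_A$ and $N(a,A)$ for every nonempty finite $A\subset\mathbb R^d$. Note that $f_A$ is upper semicontinuous and takes finitely many values, and that $f_{\alpha A+\beta B}=\alpha f_A+\beta f_B$ for $\alpha,\beta\ge0$.

We begin with necessity. Let $m$ and $m'$ be cheapest justifications for $a\in c(A)$ and $b\in c(B)$. Their costs are finite, and
\[
u\cdot a-\kappa(m)\ge f_A(m')-\kappa(m'),\qquad u\cdot b-\kappa(m')\ge f_B(m)-\kappa(m).
\]
Adding these inequalities gives NIS. Next, $k(sa,sA)=k(a,A)$ for $s>0$. The function
\begin{equation}
\label{eq:g}
g(s):=\max_{a\in A}\,[s\,u\cdot a-k(a,A)]
\end{equation}
is convex and piecewise affine on $[0,1]$. It has $g(0)=0$, and its slope is $u\cdot x_A(s)$ wherever it is differentiable in $(0,1)$. Therefore $g(1)=V(A)$, that is,
\begin{equation}
\label{eq:value}
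V(A)=\max_{a\in A}\,[u\cdot a-k(a,A)]=\max_{m\in S}\,[f_A(m)-\kappa(m)].
\end{equation}
Let $A_n\to A$, and let $(a_n,m_n)$ be an optimal item and justification in $A_n$. Along a subsequence attaining $\limsup V(A_n)$, we may assume that $(a_n,m_n)\to(a,m)$. Then $a\in A$ and $m\in N(a,A)$. Lower semicontinuity of $\kappa$ gives $V(A)\ge u\cdot a-\kappa(m)\ge\limsup V(A_n)$.

For sufficiency, we use the following published result. It is due to \citet{saks2005}. The form below follows from Theorem S1 in the supplement to \citet{ashlagi2010}, after translating and rescaling the range.

\begin{lemma}[Saks--Yu]
\label{lem:SY}
Let $T\subseteq\mathbb R^n$ be convex. Let $y:T\to\mathbb R^n$ have finite range $Y$ and satisfy $(t-t')\cdot(y(t)-y(t'))\ge0$ for all $t,t'\in T$. Then there is $p:Y\to\mathbb R$ such that, for each $t\in T$, $y(t)$ maximizes $t\cdot y-p(y)$ over $y\in Y$.
\end{lemma}

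Given menus $B_1,\dots,B_n$, let $T=\{t\in\mathbb R^n_+:\sum_it_i\le1\}$, and let $e_1,\dots,e_n$ be the unit vectors. For $t\in T$, the set $B(t):=\sum_it_iB_i$ is a menu. Let $F(m):=(f_{B_1}(m),\dots,f_{B_n}(m))$, so that $f_{B(t)}(m)=t\cdot F(m)$.

\begin{lemma}
\label{lem:prices}
Assume NIS. There are a finite set $M\subseteq S$ and $p:M\to\mathbb R$ with the following properties. Let $W(t)=\max_{m\in M}[t\cdot F(m)-p(m)]$, and call $m\in M$ \emph{active} at $t$ if it attains this maximum.
\begin{enumerate}
\item For all $t,t'\in T$ and $a\in c(B(t))$, there are $m\in N(a,B(t))$ and $m'$ active at $t'$ such that
\[
(t'-t)\cdot F(m')\ge t'\cdot F(m)-u\cdot a.
\]
\item $W(e_i)=V(B_i)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each interior $t\in T$, pick $a_t\in c(B(t))$. Applying NIS to two copies of this choice gives $m_t\in N(a_t,B(t))$ with $t\cdot F(m_t)=u\cdot a_t$. Write $a_t=\sum_it_ib_i$ with $b_i\in B_i$. Every $m\in N(a_t,B(t))$ lies in each $N(b_i,B_i)$, so $F_i(m)\ge u\cdot b_i$. For $m=m_t$, all these inequalities must be equalities. Hence, coordinate by coordinate,
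\begin{equation}
\label{eq:least}
F(m)\ge F(m_t)\quad\text{for all }m\in N(a_t,B(t)).
\end{equation}
Now take any $t\in T$, any $a\in c(B(t))$, and any interior $t'$. NIS for $a$ and $a_{t'}$, together with \eqref{eq:least} at $t'$, gives $m\in N(a,B(t))$ such that
\begin{equation}
\label{eq:swap}
(t'-t)\cdot F(m_{t'})\ge t'\cdot F(m)-u\cdot a.
\end{equation}
If $t$ is interior and $a=a_t$, then \eqref{eq:least} shows that the right side is at least $(t'-t)\cdot F(m_t)$. So Lemma \ref{lem:SY} applies to $y(t)=F(m_t)$ on the interior of $T$. Let $M$ contain one $m_t$ for each value of $y$, with the price given by that lemma. Add a constant to the prices so that $W(0)=0$.

For interior $t'$, (1) is \eqref{eq:swap}. For any other $t'$, take interior points converging to it. Since $F$ has finite range, we may assume that the two values of $F$ in \eqref{eq:swap} are constant along the sequence. The inequality and activity both pass to the limit.

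For (2), let $J\subseteq(0,1)$ be an open interval on which $s\mapsto W(se_i)$ is affine, with slope $\lambda$. Any $m'$ that is active at $s'e_i$ for some $s'\in J$ has $F_i(m')=\lambda$. Apply (1) with $t=se_i$, $t'=s'e_i$ and $a=sx_{B_i}(s)$, where $s,s'\in J$. Since $F_i(m)\ge u\cdot x_{B_i}(s)$, we get $(s'-s)\lambda\ge(s'-s)\,u\cdot x_{B_i}(s)$. We can take $s'$ on either side of $s$, so $\lambda=u\cdot x_{B_i}(s)$. Integrating gives $W(e_i)=V(B_i)$.
\end{proof}

Define
\[
\kappa^\circ(m):=\sup\{u\cdot b-V(B):B\text{ is a menu and $b$ is the unique maximizer of $m$ on $B$}\}.
\]
Unique maximization is an open condition on $m$, so $\kappa^\circ$ is lower semicontinuous. Singleton menus show that $\kappa^\circ\ge0$. Since $V(B)\ge\min_{b\in B}u\cdot b$, we have $\kappa^\circ(-u)=0$.

\begin{lemma}
\label{lem:single}
Assume NIS. If $a\in c(A)$, there is $m\in N(a,A)$ with $\kappa^\circ(m)\le u\cdot a-V(A)$.
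\end{lemma}

\begin{proof}
Let $r=u\cdot a-V(A)$. Since $u\cdot x_A(s)\le u\cdot a$ for $s<1$, we have $r\ge0$. If $a$ is a worst item of $A$, take $m=-u$. Otherwise, let $v=z-a$, where $z$ is a worst item of $A$. Then
\begin{equation}
\label{eq:v}
u\cdot v<0,\qquad m\cdot v\le0\ \text{ for all }m\in N(a,A).
\end{equation}
Fix $\eta>0$ and finitely many menus $B_3,\dots,B_n$. We will find $m'\in S$ such that
\begin{equation}
\label{eq:approx}
\max_{b\in A}m'\cdot(b-a)\le\eta\|v\|\qquad\text{and}\qquad f_{B_i}(m')-V(B_i)\le r\ \text{ for }i\ge3.
\end{equation}
Let
\[
D:=\{a\}\cup\{a+L(b-a+\eta v):b\in A,\ b\precsim a\},
\]
where $L>0$ is so large that every point of $D\setminus\{a\}$ has lower true utility than every item of $A$. By \eqref{eq:v}, $N(a,A)\subseteq N(a,D)$. Let $B_1=A$ and $B_2=(1-\varepsilon)A+\varepsilon D$. Since $\mathcal A$ is open, $B_2$ is a menu for small $\varepsilon>0$. Apply Lemma \ref{lem:prices} to $B_1,\dots,B_n$.

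Take $t=e_1$ and $t'=(1-\delta)e_1+\delta e_2$, where $\delta>0$ is so small that whatever is active at $t'$ is active at $e_1$. Every $m\in N(a,A)$ has $F_1(m)\ge u\cdot a$ and $F_2(m)\ge u\cdot a$. Part (1) of the lemma therefore gives an $m'$, active at $e_1$, with $F_2(m')\ge F_1(m')$. Equivalently, $f_D(m')\ge f_A(m')$.

By the choice of $L$, this is possible only if $a$ maximizes $m'$ on $D$ and $f_A(m')\le u\cdot a$. Let $b$ maximize $m'$ on $A$. Then $b\precsim a$, so $m'\cdot(b-a+\eta v)\le0$. This gives the first half of \eqref{eq:approx}. By part (2) of the lemma and activity at $e_1$,
\[
f_{B_i}(m')-V(B_i)\le p(m')=f_A(m')-V(A)\le r,
\]
which gives the second half.

Now consider two families of closed subsets of $S$. For each $\eta>0$, take the set of $m$ satisfying the first inequality in \eqref{eq:approx}. For each menu $B$ and each $b\in B$ with $u\cdot b-V(B)>r$, take the set of $m$ for which $b$ is not the unique maximizer on $B$. By \eqref{eq:approx}, any finitely many of these sets intersect. Since $S$ is compact, some $m$ belongs to all of them. It satisfies $m\in N(a,A)$ and $\kappa^\circ(m)\le r$.
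\end{proof}

Finally, we use Continuity to show that $\kappa^\circ=\kappa^*$. Clearly $\kappa^\circ\le\kappa^*$. Let $b$ maximize $m$ on $B$, and let $B^\delta$ be $B$ with $b$ replaced by $b+\delta m$. For small $\delta>0$, this is a menu on which $b+\delta m$ is the unique maximizer of $m$. Hence $\kappa^\circ(m)\ge u\cdot(b+\delta m)-V(B^\delta)$. Letting $\delta\to0$ gives $\kappa^\circ(m)\ge u\cdot b-V(B)$, as required.

Thus $\kappa^*$ is lower semicontinuous with minimum $0$. Under $\kappa^*$, no item of $A$ earns more than $V(A)$, by \eqref{eq:kstar}. Every item of $c(A)$ earns at least $V(A)$, by Lemma \ref{lem:single}. So $(u,\kappa^*)$ is an EU representation. \qed

\subsection{Proof of Proposition \ref{prop:dominance}}

The justifications used to prove necessity of NIS have finite cost, so they lie in $S_0$. For sufficiency, repeat the proof of Theorem \ref{thm:EU} with $S_0$ in place of $S$ and $N(a,A)\cap S_0$ in place of $N(a,A)$. In Lemma \ref{lem:single}, the given vector $v$ satisfies \eqref{eq:v} whether or not $a$ is a worst item, so $-u$ is not needed. Let $\kappa=\kappa^*$ on $S_0$ and $\kappa=\infty$ elsewhere. This function is lower semicontinuous because $S_0$ is closed. Applying Lemma \ref{lem:single} to a singleton menu shows that its minimum is $0$. \qed

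\subsection{Proof of Theorem \ref{thm:cost}}

Part 1 and the inequality $\kappa^*\le\kappa$ follow from \eqref{eq:value}. For monotonicity, it suffices to show that $m'\sqsupseteq m$ implies $f_B(m')\ge f_B(m)$. This is clear if $m=-u$ or $m'=m$. Otherwise $m'=\alpha m+\beta u$ with $\beta>0$. If $b$ and $b'$ maximize $m$ and $m'$ on $B$, then $\beta\,u\cdot(b'-b)\ge\alpha\,m\cdot(b-b')\ge0$. This proves part 2.

For part 3, let $\mu=\min\{\kappa(m'):m'\sqsupseteq m\}$. Part 2 gives $0\le\kappa^*(m)\le\mu$. We may assume $\mu>0$, so that $m\neq-u$. Fix $0<r<\mu$. The compact set $Q=\{m'\in S:\kappa(m')\le r\}$ is disjoint from the closed convex cone spanned by $m$ and $u$. For each $m'\in Q$, separation gives a vector $x$ with $m'\cdot x>0$, $m\cdot x\le0$ and $u\cdot x\le0$. After subtracting a small multiple of $m+u$ and rescaling, we may assume in addition that $u\cdot x=-r$.

By compactness, there are finitely many such vectors $x_1,\dots,x_n$ such that every $m'\in Q$ has $m'\cdot x_j>0$ for some $j$. Let $B=\{0,x_1,\dots,x_n\}$. A justification $m'\in Q$ has $f_B(m')=-r$. Any other has $f_B(m')\le0$ and costs more than $r$. So $V(B)\le-r$ by \eqref{eq:value}, while $f_B(m)=0$. Hence $\kappa^*(m)\ge r$. Letting $r\uparrow\mu$ completes the proof. \qed

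\subsection{Proof of Corollary \ref{cor:compare}}

If $V_1\le V_2$, then $\kappa_1^*\ge\kappa_2^*$ by \eqref{eq:kstar}. The converse follows from \eqref{eq:value}, applied to the representations $(u,\kappa_1^*)$ and $(u,\kappa_2^*)$. \qed

\subsection{Proof of Theorem \ref{thm:u}}

Part 2 is immediate from Definition \ref{def:EU}. For part 1, again take $o=0$. Consider the function $g$ of \eqref{eq:g} for a menu with a costly choice. Every line that attains $g$ at $s=0$ has zero cost, while some line that attains it at $s=1$ has positive cost. So at some $s\in(0,1]$, two lines with different slopes attain $g$. Let $A$ denote the menu scaled by this $s$, and let
\[
O:=\argmax_{m\in S}\,[f_A(m)-\kappa(m)].
\]
Then $O$ is compact, and $f_A$ is not constant on it. On $O$, the upper semicontinuous function $f_A$ equals the lower semicontinuous function $V(A)+\kappa$, so it is continuous there. It takes finitely many values. Hence the set $O_1\subset O$ on which it is smallest and the set $O_2=O\setminus O_1$ are both nonempty and compact.

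For distinct $m_1,m_2\in S$, the open set $\{y:m_1\cdot y<0<m_2\cdot y\}$ contains $m_2-m_1$, so it contains a basis of $\mathbb R^d$. The same basis works for nearby pairs. By compactness, there are nonzero vectors $y_1,\dots,y_n$ such that, for every $(m_1,m_2)\in O_1\times O_2$,
\begin{equation}
\label{eq:span}
\{y_j:m_1\cdot y_j<0<m_2\cdot y_j\}\text{ spans }\mathbb R^d.
\end{equation}

Let $B_0=A$ and $B_j=\{0,y_j\}$. For strictly positive $t$ near $t^*=(1,0,\dots,0)$, the set $B(t)=\sum_{j=0}^nt_jB_j$ is a menu. Call an element $\phi$ of $\prod_jB_j$ a \emph{profile}, and let $x_\phi(t)=\sum_jt_j\phi_j$. The set of justifications for $x_\phi(t)$ in $B(t)$ is $N(\phi):=\bigcap_jN(\phi_j,B_j)$, which does not depend on $t$. The payoffs of this item under the two representations are
\[
L_\phi(t)=u\cdot x_\phi(t)-\min_{N(\phi)}\kappa,\qquad L'_\phi(t)=u'\cdot x_\phi(t)-\min_{N(\phi)}\kappa'.
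\]
Each is affine in $t$ or identically $-\infty$.

We have $L_\phi(t^*)\le V(A)$ for every profile. Call $\phi$ \emph{tight} if equality holds. Each $m\in O$ belongs to $N(\phi)$ for some tight $\phi$ with $u\cdot\phi_0=f_A(m)$. Conversely, if $\phi$ is tight, then a $\kappa$-cheapest $m\in N(\phi)$ lies in $O$ and has $f_A(m)=u\cdot\phi_0$. Call a tight profile \emph{low} if this $m$ lies in $O_1$, and \emph{high} otherwise. Both kinds exist.

Let $\Omega$ be the set of strictly positive vectors in a small open ball around $t^*$. If the ball is small enough, only tight profiles maximize $L_\phi(t)$ for $t$ in it. A tight profile has
\[
L_\phi(t_0,0,\dots,0)=V(A)+(t_0-1)\,u\cdot\phi_0.
\]
At such a point, all maximizers are low if $t_0<1$, and all are high if $t_0>1$. By continuity, $\Omega$ has a nonempty open subset on which all maximizers are low, and another on which all are high.

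Remove from $\Omega$ the finitely many hyperplanes on which two distinct affine functions among the $L_\phi$, or two among the $L'_\phi$, agree. What remains is a finite union of open convex chambers. Label each chamber with a profile of an item chosen at one of its points. The label maximizes both $L$ and $L'$ throughout the closure of the chamber. Both low and high labels occur. Since $\Omega$ is convex, there is a segment in $\Omega$ that joins a low chamber to a high one and crosses one hyperplane at a time. So a chamber with a low label $\phi$ and a chamber with a high label $\psi$ share a wall, that is, a relatively open piece of a hyperplane $E$. It follows that $L_\phi=L_\psi$ and $L'_\phi=L'_\psi$ on $E$.

Let $\Delta(t)=x_\psi(t)-x_\phi(t)$, a linear map from $\mathbb R^{n+1}$ to $\mathbb R^d$. Take $m_1\in N(\phi)\cap O_1$ and $m_2\in N(\psi)\cap O_2$. If $m_1\cdot y_j<0<m_2\cdot y_j$, then $\phi_j=0$ and $\psi_j=y_j$. By \eqref{eq:span}, $\Delta$ is onto. Thus $u\cdot\Delta(t)$ and $u'\cdot\Delta(t)$ are nonzero linear forms in $t$. Both are constant on $E$, and both increase toward the chamber labeled $\psi$. So one is a positive multiple of the other. Since $\Delta$ is onto and $u$ and $u'$ are unit vectors, $u'=u$. \qed

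\subsection{Proof of Corollary \ref{cor:unknown}}

Condition \eqref{eq:IBA} says exactly that $a\mathrel{P}b$ implies $a\succ b$, so the first statement follows from Theorem \ref{thm:main}. If such a preference exists, $P$ is acyclic. Conversely, an acyclic relation extends to a strict total order by Szpilrajn's theorem. \qed

\end{document}
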